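\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\btau}{\bm{\tau}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
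\DeclareMathOperator{\im}{Im}

\subjclass[2020]{41A65, 46B15, 46B09}
\keywords{Weak thresholding greedy algorithm, soft thresholding, quasi-greedy basis, GT space, disc algebra}

\begin{document}

\title[Divergence of weak thresholding algorithms]{Divergence of weak thresholding algorithms in spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every semi-normalized basis of $C[0,1]$ there is a function for which all the branches of the weak thresholding greedy algorithm, with any weakness parameter, are unbounded. The same holds for soft thresholding, and for any basis of a space whose dual is a GT space, with the sole exception of the canonical basis of $c_0$. The result is sharp in two ways: a suitable Schauder basis of $C[0,1]$ gives convergence if the weakness parameter tends to zero, however slowly, and another one does if uniform convergence is relaxed to convergence at every point.
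\end{abstract}

\maketitle

\section{Introduction}\noindent
The thresholding greedy algorithm of Konyagin and Temlyakov \cite{KT1999} adds up the terms of a basis expansion in decreasing order of size. It converges for every vector exactly when the basis is quasi-greedy \cite{Woj2000}. The weak version of the algorithm may pick, at each step, any coefficient which is at least a fixed fraction of the largest one left. A vector then has many possible runs, or branches, and if the basis is quasi-greedy all of them converge \cite{KT2002}.

For the purpose of approximation one convergent branch is enough, and this is a much weaker demand. The Haar system is not quasi-greedy in $L_1[0,1]$ (see \cite{DKW2002}), but Gogyan \cite{Gogyan2009} found a way of choosing, for every integrable function, a branch that converges. His theorem was extended to several variables in \cite{DGK2014}, and Dilworth, Kutzarova, Schlumprecht and Wojtaszczyk \cite{DKSW2012} developed a general theory of algorithms that follow a selected branch.

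The place where such a remedy is most needed is $C[0,1]$. While $L_1[0,1]$ does have quasi-greedy bases, Dilworth, Kalton and Kutzarova \cite{DKK2003} deduced from Grothendieck's theorem that $C[0,1]$ has none. Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite{AABBL} showed that it has no truncation quasi-greedy basis either. Both proofs require coordinate projections of slow growth, and the existence of a good branch gives no such information. So these theorems leave the weak algorithm undecided, and we know of no later work that settles the matter.

We are thus led to three questions. Does $C[0,1]$ have a basis for which every function has a convergent branch? Does it help to let the weakness parameter decrease from step to step? Does it help to ask only for pointwise convergence? We answer the first one in the negative (Corollary~\ref{cor:main}), also for the disc algebra and for a wide class of shrinkage rules. The other two have positive answers (Theorems~\ref{thm:sequence} and~\ref{thm:pointwise}).

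Our plan of attack comes from \cite{AABBL}, which in turn builds on \cite{DKK2003}. One keeps from the algorithm only a bound for truncations, and applies Grothendieck's theorem to an operator made out of the basis in order to improve, in stages, the growth of the fundamental function. The new ingredient is a random substitute for the multiplier estimate used in those papers. We obtain it by thresholding a random vector, averaging, and thresholding again.

\section{Terminology and earlier results}\label{sect:prelim}\noindent
Let $\XX$ be an infinite-dimensional Banach space over the real or complex field $\FF$. As in \cite{AABBL}, a \emph{basis} is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that has a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. It need not be a Schauder basis in any order. The coefficients $\xx_n^*(f)$ of any $f\in\XX$ tend to zero. Multiplying the norm by a constant, we assume that $\Vert\xx_n\Vert\le 1$, and we put $K=\sup_n\Vert\xx_n^*\Vert$. For $A\subseteq\NN$ finite and $m\in\NN$ set
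\[
\varphi(A)=\sup_{|c_n|\le1}\Big\Vert\sum_{n\in A}c_n\xx_n\Big\Vert
=\sup_{\Vert f^*\Vert\le1}\sum_{n\in A}|f^*(\xx_n)|,
\qquad \Phi(m)=\sup_{|A|\le m}\varphi(A).
\]
The basis is equivalent to the canonical basis of $c_0$ if and only if its \emph{fundamental function} $\Phi$ is bounded.

Let $\btau=(\tau_k)_{k=1}^\infty$ be a non-increasing sequence in $(0,1]$. A \emph{$\btau$-branch} of $f\in\XX$ is a sequence $(n_k)_{k=1}^\infty$ of distinct indices such that
\begin{equation}\label{eq:branch}
|\xx_{n_k}^*(f)|\ge\tau_kM_k,\quad\text{where}\quad
M_k=\max_{n\notin\{n_1,\dots,n_{k-1}\}}|\xx_n^*(f)|.
\end{equation}
Its \emph{approximants} are $G_m=\sum_{k=1}^m\xx_{n_k}^*(f)\,\xx_{n_k}$. The branch is \emph{bounded} if $\sup_m\Vert G_m\Vert<\infty$, and it \emph{converges} if $G_m\to f$. If $\tau_k=\tau$ for all $k$ we speak of a $\tau$-branch; $\tau=1$ gives the usual greedy algorithm. For general weakness sequences see \cite{KaT2004}.

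The \emph{soft thresholding} and the \emph{restricted truncation} of $f$ at level $t>0$ are, respectively,
\[
\sum_{n\in A}\big(|\xx_n^*(f)|-t\big)\sgn(\xx_n^*(f))\,\xx_n
\quad\text{and}\quad
\min_{n\in A}|\xx_n^*(f)|\sum_{n\in A}\sgn(\xx_n^*(f))\,\xx_n,
\]
where $A=\{n\colon|\xx_n^*(f)|\ge t\}$. Both are zero if $A$ is empty. The basis is \emph{truncation quasi-greedy} if the restricted truncations of $f$ are bounded by a fixed multiple of $\Vert f\Vert$. Quasi-greedy bases have this property.

A Banach space $\YY$ is a \emph{GT space} if there is $C_g$ such that every operator $T\colon\YY\to\ell_2$ is absolutely summing with $\pi_1(T)\le C_g\Vert T\Vert$, that is,
\begin{equation}\label{eq:GT}
\sum_j\Vert Ty_j\Vert\le C_g\Vert T\Vert\max_{\pm}\Big\Vert\sum_j\pm y_j\Big\Vert
\end{equation}
for all finite families $(y_j)$ in $\YY$. The dual of a $C(K)$-space, and of any $\mathcal L_\infty$-space, is a GT space (see \cite{LP1968,Pisier1986}). So is the dual of the disc algebra, by a theorem of Bourgain \cite{Bourgain1984}. The closest result to ours is the following one, which for quasi-greedy bases goes back to \cite[Section 8]{DKK2003}.

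\begin{theorem}[{\cite[Corollary 4.5]{AABBL}}]\label{thm:old}
If $\XX^*$ is a GT space, then every truncation quasi-greedy basis of $\XX$ is equivalent to the canonical basis of $c_0$.
\end{theorem}

We will not use Theorem~\ref{thm:old}; it is a special case of Theorem~\ref{thm:main}.

To treat both fields at once, all the auxiliary Euclidean spaces and operators in Sections~\ref{sect:random} and~\ref{sect:GT} are real, and we write $\langle f^*,f\rangle=\re f^*(f)$. A complex GT space satisfies \eqref{eq:GT} for real-linear $T$ too, with another constant, as one sees by considering $y\mapsto T(y)-iT(iy)$. The Euclidean norm is denoted by $|\cdot|$, and the unit vectors of $\RR^A$ by $e_n$.

Let $\gamma=(\gamma_n)_{n\in A}$ be independent standard real Gaussian variables. For an operator $w\colon\RR^A\to\YY$ put $\ell(w)=(\EE\Vert w\gamma\Vert^2)^{1/2}$. We need four standard facts. The constants in the first three are absolute.

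\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} We have $\Vert w\Vert\le\ell(w)$, and $\ell(wQ)\le\Vert Q\Vert\ell(w)$ for every operator $Q$ on $\RR^A$. If $(r_n)$ are independent random signs, then $\EE\Vert\sum_n r_nwe_n\Vert\lesssim\ell(w)$ (see \cite[Chapters 3 and 4]{LT1991}).
\item\label{F2} If $\Gamma\colon\RR^d\to\RR^A$ is a matrix with independent standard Gaussian entries, then $(\EE\Vert w\Gamma\Vert^2)^{1/2}\lesssim\ell(w)+\sqrt d\,\Vert w\Vert$. This is Chevet's inequality \cite[Theorem 3.20]{LT1991}, combined with the equivalence of Gaussian moments.
\item\label{F3} If $(z_j^*)$ is a finite family of independent symmetric simple random vectors in $\XX^*$, then
\[
\EE\sup_{\Vert f\Vert\le1}\sum_j|\langle z_j^*,f\rangle|
\le\sup_{\Vert f\Vert\le1}\sum_j\EE|\langle z_j^*,f\rangle|+4\,\EE\Big\Vert\sum_jz_j^*\Big\Vert.
\]
This is symmetrization followed by the contraction principle for the absolute value \cite[Lemma 6.3 and Theorem 4.12]{LT1991}.
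\item\label{F4} If $\YY$ is a GT space, there is $2\le q<\infty$ such that $(\sum_i\Vert wc_i\Vert^q)^{1/q}\lesssim\ell(w)$ for all orthonormal families $(c_i)$. Indeed, the identity from $\ell_\infty^n$ to $\ell_2^n$ has norm $\sqrt n$ and absolutely summing norm at least $n$. Since $\ell_\infty^n$ is injective, $\YY$ cannot contain these spaces uniformly. Hence it has finite cotype by the Maurey--Pisier theorem \cite{MP1976}.
\end{enumerate}

\section{What is left of unconditionality when only one branch is bounded?}\label{sect:random}\noindent
We begin by isolating what the procedures above have in common: they erase the small coefficients and keep a definite part of each large one.

\begin{definition}
Let $0<\tau\le1$, $t>0$ and $f\in\XX$. A \emph{$\tau$-shrinkage of $f$ at level $t$} is a vector $g=\sum_n\lambda_n\xx_n^*(f)\,\xx_n$, where $0\le\lambda_n\le1$ and
\begin{align*}
\lambda_n&=0&&\text{if }|\xx_n^*(f)|<\tau t,\\
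\lambda_n|\xx_n^*(f)|&\ge\tau t&&\text{if }|\xx_n^*(f)|\ge t.
\end{align*}
These vectors form a nonempty compact set, and we denote by $\beta_\tau(f,t)$ the least of their norms. We call $\XB$ \emph{weakly truncation quasi-greedy} if there are $\tau$ and $C$ such that
\begin{equation}\label{eq:wtqg}
\beta_\tau(f,t)\le C\Vert f\Vert,\qquad f\in\XX,\ t>0.
\end{equation}
\end{definition}

The numbers $\lambda_n$ may depend on $f$ and $t$ in an arbitrary way. Note that $\beta_{\tau'}\le\beta_\tau$ if $\tau'\le\tau$, and that $\beta_\tau(af,at)=a\beta_\tau(f,t)$ for $a>0$.

\begin{lemma}\label{lem:examples}
Let $f\in\XX$ and $t>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item Every $\tau$-branch of $f$ satisfies $\beta_\tau(f,t)\le\sup_m\Vert G_m\Vert$.
\item The soft thresholding of $f$ at level $t$ is a $1/2$-shrinkage at level $2t$.
\item The restricted truncation of $f$ at level $t$ is a $1$-shrinkage at level $t$.
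\end{enumerate}
\end{lemma}

\begin{proof}
Only (i) needs an argument. Let $A=\{n\colon|\xx_n^*(f)|\ge t\}$. If $A$ is empty, then $\beta_\tau(f,t)=0$. Otherwise, as long as $A$ is not exhausted, the branch picks coefficients of modulus at least $\tau t$. There are finitely many of these, so there is a first $m$ with $A\subseteq\{n_1,\dots,n_m\}$. Then $G_m$ is a $\tau$-shrinkage of $f$ at level $t$.
\end{proof}

The new class is much larger than that of truncation quasi-greedy bases. For instance, soft thresholding does not increase the norm $|a_1|+\sum_n|a_{n+1}-a_n|$ on null sequences. For this norm the sum of the first $2m$ unit vectors has norm $2$, whereas its projection onto the even coordinates has norm $2m$.

Although \eqref{eq:wtqg} is not a linear condition, it obeys a uniform boundedness principle.

\begin{lemma}\label{lem:Baire}
If $\XB$ is not weakly truncation quasi-greedy, then the vectors $f$ such that $\sup_{t>0}\beta_\tau(f,t)=\infty$ for all $0<\tau\le1$ form a residual subset of $\XX$.
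\end{lemma}

\begin{proof}
The complement of this set is the union of the sets
\[
V_j=\{f\colon\beta_{1/j}(f,t)\le j\text{ for all }t>0\},\qquad j\in\NN.
\]
Suppose that some $V_j$ is not nowhere dense, and put $\tau=1/(2j)$.

Let $f_i\in V_j$ converge to $f$, and let $t>0$. Pick a $1/j$-shrinkage $g_i$ of $f_i$ at level $t/2$ with $\Vert g_i\Vert\le j$. For large $i$ these vectors are supported in the finite set $\{n\colon|\xx_n^*(f)|\ge\tau t/2\}$. Along a subsequence their multipliers converge, and the limit vector is a $\tau$-shrinkage of $f$ at level $t$. So $\beta_\tau(f,t)\le j$ on the closure of $V_j$.

This closure contains a closed ball of some radius $R>0$ whose center $f_0$ is a linear combination of $(\xx_n)_{n\in B}$, with $B$ finite. Given $\Vert h\Vert\le R$ and $t>0$, take a $\tau$-shrinkage of $f_0+h$ at level $t$ of norm at most $j$. For $n\in B$ replace its $n$th coefficient with $\xx_n^*(h)$ if $|\xx_n^*(h)|\ge t$, and with zero otherwise. We get a $\tau$-shrinkage of $h$, whence
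\[
\beta_\tau(h,t)\le j+K|B|(\Vert f_0\Vert+2R).
\]
By homogeneity, \eqref{eq:wtqg} holds.
\end{proof}

Let us say that a finite set $A$ is \emph{aligned} if $\Vert\sum_{n\in A}\xx_n\Vert=\varphi(A)$. Any given set becomes aligned after multiplying the basis vectors by scalars of modulus one. This changes neither $\varphi$, nor $K$, nor the shrinkages of any vector.

The next lemma is the only place where \eqref{eq:wtqg} is used. In it, $(\gamma_n)_{n\in A}$ are the coordinates of $\RR^A$ endowed with the standard Gaussian measure, and $\gamma_k=0$ for $k\notin A$.

\begin{lemma}\label{lem:twice}
Suppose that \eqref{eq:wtqg} holds. There are $\eta,c>0$, depending only on $\tau$ and $C$, with the following property. If $A$ is aligned and $F\in L_2(\XX)$ satisfies
\[
\sup_{k\in\NN}\Vert\xx_k^*(F)-\gamma_k\Vert_{L_2}\le\eta,
\]
then $\Vert F\Vert_{L_2(\XX)}\ge c\,\varphi(A)$.
\end{lemma}

\begin{proof}
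Put $\delta=\tau/5$ and $t=\tau\delta/4$. Let $s>0$ be the number that a standard Gaussian variable exceeds with probability $\delta$, and let $\mu>0$ be its conditional mean on that event. Set $\eta=\mu\tau t/8$.

Let $\Sigma$ be the finite algebra generated by the events $\{\gamma_n>s\}$, $n\in A$. Define
\[
f=\frac2\mu\EE(F\mid\Sigma),\qquad
\xi_k=\frac2\mu\EE(\gamma_k\mid\Sigma),\qquad
\zeta_k=\xx_k^*(f)-\xi_k.
\]
Then $\EE|\zeta_k|\le\tau t/4$ for all $k$. For $k\notin A$ we have $\xi_k=0$. For $k\in A$, $\xi_k$ equals $2$ with probability $\delta$, and otherwise it equals $-2\delta/(1-\delta)\in[-\tau/2,0]$. On each atom of $\Sigma$ choose a $\tau$-shrinkage $g$ of $f$ at level $1$ with $\Vert g\Vert\le C\Vert f\Vert$. Write $f_k=\xx_k^*(f)$ and $g_k=\xx_k^*(g)$.

Suppose that $\xi_k\ne2$. If $g_k\ne0$, then $|f_k|\ge\tau$, and so $|\zeta_k|\ge\tau/2\ge|\xi_k|$. Therefore
\begin{equation}\label{eq:small}
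|g_k|\le2|\zeta_k|\qquad\text{whenever }\xi_k\ne2.
\end{equation}
Suppose now that $\xi_k=2$. If $|\zeta_k|\le1$, then $|f_k|\ge1$ and $\re f_k\ge|f_k|/2$, so that $\re g_k\ge\tau/2$. If $|\zeta_k|>1$, then $\re g_k\ge\min\{0,\re f_k\}\ge-|\zeta_k|$. In both cases,
\begin{equation}\label{eq:large}
\re g_k\ge\tau/2-2|\zeta_k|\qquad\text{whenever }\xi_k=2.
\end{equation}
Besides, we always have $|\im g_k|\le|\zeta_k|$.

Consider the non-random vector $f'=\EE g$. By \eqref{eq:small}, $|\xx_k^*(f')|\le\tau t/2$ for $k\notin A$. For $n\in A$, \eqref{eq:small} and \eqref{eq:large} give
\[
\re\xx_n^*(f')\ge\frac{\tau\delta}{2}-\frac{\tau t}{2}\ge t\ge|\im\xx_n^*(f')|.
\]
Take a $\tau$-shrinkage $g'$ of $f'$ at level $t$ with $\Vert g'\Vert\le C\Vert f'\Vert$. It is supported on $A$, and $\re\xx_n^*(g')\ge\tau t/2$ for all $n\in A$. Since $A$ is aligned, a functional $h^*$ that norms $\sum_{n\in A}\xx_n$ satisfies $h^*(\xx_n)\ge0$ for all $n\in A$. Consequently,
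\[
\frac{\tau t}{2}\varphi(A)\le\re h^*(g')\le C\,\EE\Vert g\Vert\le\frac{2C^2}{\mu}\Vert F\Vert_{L_2(\XX)}.\qedhere
\]
\end{proof}

The proof of \cite[Lemma 4.3]{AABBL} rests on the fact that changing the signs of the coefficients of a functional increases its norm only slightly. This fails in our setting, and the next result replaces it. The device for extracting the linear part of a function from a few values of a semigroup is classical; compare \cite{Mela1982} and the estimates for the Rademacher projection in \cite{Pisier1986}. We write $a\cdot x=\sum_{n\in A}a(n)x(n)$.

\begin{proposition}\label{prop:dual}
Suppose that \eqref{eq:wtqg} holds, let $\eta$ be as in Lemma~\ref{lem:twice}, and let $N\in\NN$. For every aligned set $A$ with $\varphi(A)\ge1$ there are vectors $a_k\in\FF^A$, $k\in\NN$, such that
\begin{equation}\label{eq:ak}
\sum_{k=1}^\infty|a_k|\le1,\qquad\sum_{n\in A}\re a_n(n)\ge\eta,
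\end{equation}
and the operator $v\colon\RR^A\to\XX^*$ given by $vx=\sum_k(a_k\cdot x)\,\xx_k^*$ satisfies
\begin{equation}\label{eq:ellv}
\ell(v)\le C_N\,\varphi(A)^{-1+1/N}.
\end{equation}
The constant $C_N$ depends only on $N$, $\tau$, $C$ and $K$.
\end{proposition}

\begin{proof}
The map $F\mapsto(\xx_k^*(F))_k$ sends $L_2(\XX)$ into $c_0(L_2)$, by dominated convergence. By Lemma~\ref{lem:twice}, the image of the ball of radius $c\varphi(A)/2$ is at distance at least $\eta$ from $(\gamma_k)_k$. The Hahn--Banach theorem gives functions $\theta_k\in L_2$ with $\sum_k\Vert\theta_k\Vert_{L_2}=1$ such that, if $H=\sum_k\theta_k\xx_k^*$,
\begin{equation}\label{eq:HB}
1\ge\sum_{n\in A}\re\EE(\theta_n\gamma_n)\ge\eta+\frac{c\,\varphi(A)}2\Vert H\Vert_{L_2(\XX^*)}.
\end{equation}
Here we used that $L_2(\XX^*)$ embeds isometrically in $L_2(\XX)^*$. Put $a_k(n)=\EE(\theta_k\gamma_n)$. Then \eqref{eq:ak} follows from \eqref{eq:HB} and Bessel's inequality.

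For $0\le r\le1$ let $U_r\theta(x)=\EE\,\theta(rx+\sqrt{1-r^2}\,\gamma)$ be the Mehler operator. It is a contraction on $L_2(\XX^*)$, and on scalar functions it multiplies the Hermite component of degree $j$ by $r^j$. By solving a Vandermonde system, choose real numbers $\omega_0,\dots,\omega_N$ such that $\sum_i\omega_i(i/N)^j$ equals $1$ for $j=1$ and $0$ for all other $j\in\{0,\dots,N\}$. Put $\Omega=\sum_i|\omega_i|$ and
\[
s=\varphi(A)^{-1/N},\qquad L=\frac1s\sum_{i=0}^N\omega_iU_{si/N}.
\]
The operator $L$ fixes the component of degree $1$ and kills the other components of degree at most $N$. It multiplies the remaining ones by numbers of modulus at most $\Omega s^N$. Since the component of degree $1$ of $\theta_k$ is $a_k\cdot\gamma$,
\[
\Vert L\theta_k-a_k\cdot\gamma\Vert_{L_2}\le\Omega s^N\Vert\theta_k\Vert_{L_2}.
\]
Adding over $k$ and using \eqref{eq:HB},
\[
\ell(v)\le\Vert LH\Vert_{L_2(\XX^*)}+K\Omega s^N\le\frac{2\Omega}{c\,s\,\varphi(A)}+\frac{K\Omega}{\varphi(A)}.\qedhere
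\]
\end{proof}

\section{Bases with bounded branches in preduals of GT spaces}\label{sect:GT}\noindent
We now bring in Grothendieck's theorem. We apply it twice: first to show that $\Phi$ grows slowly, and then to show that it does not grow at all.

Given $A$ and $v$ as in Proposition~\ref{prop:dual}, we abbreviate $\varphi=\varphi(A)$ and $\rho=\ell(v)$. Define $u\colon\RR^A\to\XX$ by $ue_n=\xx_n$. Its adjoint is $u^*f^*=(\langle f^*,\xx_n\rangle)_{n\in A}$. Since $\Vert\xx_n\Vert\le1$, the definition of $\varphi$ and \eqref{eq:ak} give
\begin{equation}\label{eq:uv}
\Vert u\Vert\le\varphi^{1/2},\qquad\tr(u^*v)=\sum_{n\in A}\re a_n(n)\ge\eta.
\end{equation}
The implicit constants below do not depend on $A$. The first lemma uses Gaussian matrices in the manner of Figiel and Tomczak-Jaegermann \cite{FT1979}.

\begin{lemma}\label{lem:slow}
If $\XB$ is weakly truncation quasi-greedy and $\XX^*$ is a GT space, then $\Phi(m)\lesssim m^{1/4}$ for $m\in\NN$.
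\end{lemma}

\begin{proof}
Otherwise there are sets $A$ with $\varphi=\varphi(A)$ arbitrarily large and $|A|\le\varphi^4$. Fix one of them; we may assume that it is aligned. Let $q$ be given by \ref{F4} for $\XX^*$, and apply Proposition~\ref{prop:dual} with a fixed $N>4q$.

Put $D=\lfloor\varphi^{1/4}\rfloor\le|A|$. Choose successively unit vectors $c_1,\dots,c_D$ in $\RR^A$ so that $c_i$ maximizes $\Vert vc_i\Vert$ among those orthogonal to its predecessors. Let $P$ be the orthogonal projection onto $\{c_1,\dots,c_D\}^\perp$. By \ref{F4},
\[
\Vert vP\Vert\le\min_i\Vert vc_i\Vert\lesssim D^{-1/q}\rho.
\]
Since $N>8$, \eqref{eq:ellv} and \eqref{eq:uv} show that, for large $\varphi$,
\[
\tr(u^*vP)\ge\eta-D\Vert u\Vert\Vert v\Vert\ge\eta-\varphi^{3/4}\rho\ge\eta/2.
\]

Let $d=\lfloor D^{2/q}\rfloor\le\varphi$, and let $\Gamma\colon\RR^d\to\RR^A$ be a standard Gaussian matrix. As $|A|\le\varphi^4$, we have
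\[
\ell(u)\le\varphi\,\Big(\EE\max_{n\in A}\gamma_n^2\Big)^{1/2}\lesssim\varphi\sqrt{\log\varphi}.
\]
Hence, by \ref{F1} and \ref{F2},
\[
(\EE\Vert u\Gamma\Vert^2)^{1/2}\lesssim\varphi\sqrt{\log\varphi},\qquad
(\EE\Vert vP\Gamma\Vert^2)^{1/2}\lesssim\rho.
\]
The $2$-summing norm of $T=(u\Gamma)^*\colon\XX^*\to\RR^d$ satisfies $\pi_2(T)\le\pi_1(T)\le C_g\Vert u\Gamma\Vert$. Therefore
\[
\tr(TvP\Gamma)\le\sqrt d\,\Big(\sum_{i=1}^d|TvP\Gamma e_i|^2\Big)^{1/2}
\le C_g\sqrt d\,\Vert u\Gamma\Vert\,\Vert vP\Gamma\Vert.
\]
The expectation of the left-hand side is $d\tr(u^*vP)\ge d\eta/2$. By the Cauchy--Schwarz inequality,
\[
\varphi^{1/(4q)}\lesssim\sqrt d\lesssim\rho\,\varphi\sqrt{\log\varphi}\lesssim\varphi^{1/N}\sqrt{\log\varphi}.
\]
This is false for large $\varphi$.
\end{proof}

When $|A|$ is much larger than any power of $\varphi(A)$, the Gaussian average $\ell(u)$ may be too large for this argument. We will then group the vectors into blocks. To do so we need to dominate $v$ by a diagonal quadratic form.

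\begin{lemma}\label{lem:diagonal}
Let $A$ and $v$ be as in Proposition~\ref{prop:dual}. There are a contraction $Q$ on $\RR^A$ and positive numbers $(\nu_n)_{n\in A}$ with $\sum_n\nu_n\le2$ such that $\tr(u^*vQ)\ge\eta/2$ and
\[
\Vert vQx\Vert\le\frac{3K}{\eta}\Big(\sum_{n\in A}\nu_n\,x(n)^2\Big)^{1/2},\qquad x\in\RR^A.
\]
\end{lemma}

\begin{proof}
Put $\nu_n=|a_n|+1/|A|$, and let $\Delta$ be the diagonal matrix with these entries. Let $S$ be the real symmetric positive semidefinite matrix determined by
\[
Sx\cdot x=\sum_{a_k\ne0}\frac{|a_k\cdot x|^2}{|a_k|},\qquad x\in\RR^A.
\]
By \eqref{eq:ak} and the Cauchy--Schwarz inequality, $\tr S\le1$ and $\Vert vx\Vert\le K(Sx\cdot x)^{1/2}$. Set
\[
\kappa=\eta^2/8,\qquad B=\Delta+\kappa S,\qquad Q=B^{-1/2}\Delta^{1/2}.
\]
Then $QQ^*=B^{-1/2}\Delta B^{-1/2}\le I$, so $Q$ is a contraction. Also, $\kappa\,Q^*SQ\le Q^*BQ=\Delta$, which gives the stated bound for $vQ$.

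By Jensen's inequality for the spectral measure of $B$ at $e_n$,
\[
Qe_n\cdot e_n=\nu_n^{1/2}\,(B^{-1/2}e_n\cdot e_n)
\ge\Big(1+\frac{\kappa S_{nn}}{\nu_n}\Big)^{-1/2}\ge1-\frac{\kappa S_{nn}}{2\nu_n}.
\]
Hence $|Qe_n-e_n|^2\le2-2\,Qe_n\cdot e_n\le\kappa S_{nn}/\nu_n$. We conclude that
\[
\tr(u^*vQ)=\sum_{n\in A}\re(a_n\cdot Qe_n)
\ge\eta-\sum_{n\in A}(\kappa\nu_nS_{nn})^{1/2}\ge\eta-\sqrt{2\kappa}=\frac\eta2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\XX$ be a Banach space whose dual is a GT space. Then every weakly truncation quasi-greedy basis of $\XX$ is equivalent to the canonical basis of $c_0$.
\end{theorem}

\begin{proof}
We must bound $\varphi=\varphi(A)$ independently of the finite set $A$. We may assume that $A$ is aligned and that $\varphi\ge1$. Apply Proposition~\ref{prop:dual} with $N=8$, so that $\rho\lesssim\varphi^{-7/8}$. Take $Q$ and $(\nu_n)$ from Lemma~\ref{lem:diagonal}, and put $y_n^*=vQe_n$.

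Let $b=\lceil\varphi^2\rceil$. List $A$ in non-increasing order of $\nu_n$ and cut the list into consecutive blocks $B_0,\dots,B_J$, all of size $b$ except that the last one may be shorter. Then
\begin{equation}\label{eq:blocks}
\sum_{j=1}^J\max_{n\in B_j}\nu_n\le\frac1b\sum_{j=1}^J\sum_{n\in B_{j-1}}\nu_n\le\frac2b.
\end{equation}
With independent random signs $(r_n)_{n\in A}$ define
\[
z_j=\sum_{n\in B_j}r_n\xx_n,\qquad z_j^*=\sum_{n\in B_j}r_ny_n^*,\qquad
Tf^*=(\langle f^*,z_j\rangle)_{j=0}^J.
\]
If $\Vert f^*\Vert\le1$, then $|\langle f^*,z_j\rangle|\le\Phi(b)$ for each $j$, and $\sum_j|\langle f^*,z_j\rangle|\le\varphi$. So, by Lemma~\ref{lem:slow}, for every choice of signs,
\[
\Vert T\Vert\le(\Phi(b)\,\varphi)^{1/2}\lesssim\varphi^{3/4}.
\]
Since $\langle z_j^*,z_j\rangle$ is a coordinate of $Tz_j^*$, inequality \eqref{eq:GT} gives
\begin{equation}\label{eq:useGT}
\sum_j\langle z_j^*,z_j\rangle\le\sum_j|Tz_j^*|
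\lesssim\varphi^{3/4}\sup_{\Vert f\Vert\le1}\sum_j|\langle z_j^*,f\rangle|.
\end{equation}
The expectation of the left-hand side is $\tr(u^*vQ)\ge\eta/2$.

We estimate the expectation of the supremum by means of \ref{F3}. On one hand, $\EE\Vert\sum_jz_j^*\Vert\lesssim\ell(vQ)\le\rho$ by \ref{F1}. On the other hand, fix $\Vert f\Vert\le1$ and put $\alpha_n=\langle y_n^*,f\rangle$. Then $\sum_n\alpha_n^2\le\Vert vQ\Vert^2\le\rho^2$ and, by Lemma~\ref{lem:diagonal} and duality, $\sum_n\alpha_n^2/\nu_n\lesssim1$. We use the first bound on $B_0$, and the second one together with \eqref{eq:blocks} on the other blocks:
\begin{align*}
\sum_j\EE|\langle z_j^*,f\rangle|
&\le\sum_{j=0}^J\Big(\sum_{n\in B_j}\alpha_n^2\Big)^{1/2}\\
&\le\rho+\Big(\frac2b\Big)^{1/2}\Big(\sum_{n\in A}\frac{\alpha_n^2}{\nu_n}\Big)^{1/2}
\lesssim\rho+\frac1\varphi.
\end{align*}
Taking expectations in \eqref{eq:useGT} we arrive at
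\[
\eta\lesssim\varphi^{3/4}\big(\rho+\varphi^{-1}\big)\lesssim\varphi^{-1/8}.
\]
Thus $\varphi\lesssim1$.
\end{proof}

This answers our first question.

\begin{corollary}\label{cor:main}
Let $\XB$ be a basis of a Banach space $\XX$ whose dual is a GT space, and suppose that $\XB$ is not equivalent to the canonical basis of $c_0$. Then every $f$ in a residual subset of $\XX$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item For every $0<\tau\le1$, every $\tau$-branch of $f$ is unbounded.
\item For every $0<\tau\le1$ and every choice of $\tau$-shrinkages $g_t$ of $f$ at the levels $t>0$, we have $\limsup_{t\to0^+}\Vert g_t\Vert=\infty$. In particular, the soft thresholdings of $f$ are unbounded.
\end{enumerate}
This applies to all bases of $C[0,1]$, of the disc algebra, and of any $\mathcal L_\infty$-space not isomorphic to $c_0$, and to all conditional bases of $c_0$.
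\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemmas~\ref{lem:Baire} and~\ref{lem:examples}. For (ii), note that the $\tau$-shrinkages of $f$ at levels $t\ge t_0>0$ are uniformly bounded, since they involve a fixed finite set of terms.
\end{proof}

\begin{remark}
If $\XX$ is the space of all continuous functions on a compact space, there is a short way from Lemma~\ref{lem:twice} to Theorem~\ref{thm:main}, in the spirit of de Leeuw, Kahane and Katznelson \cite{LKK1977}. Let $A$ be aligned with $\varphi=\varphi(A)\ge2$, and put $Z=\sum_{n\in A}\gamma_n\xx_n$. At each point $p$, $Z(p)$ is a centered Gaussian variable with $\EE|Z(p)|^2\le\varphi$. Let $F=Z\min\{1,R/|Z|\}$. Since each $\xx_k^*$ is a measure of norm at most $K$,
\[
\Vert\xx_k^*(F)-\gamma_k\Vert_{L_2}\le K\sup_p\big\Vert(|Z(p)|-R)_+\big\Vert_{L_2}\le\eta
\]
when $R$ is a large enough multiple of $\sqrt{\varphi\log\varphi}$. Then $c\varphi\le R$, and so $\varphi$ is bounded.
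\end{remark}

\section{Final remarks on the sharpness of the divergence theorem}\noindent
In Corollary~\ref{cor:main} the weakness parameter is constant along the branch and the error is measured in norm. We close by showing that in $C[0,1]$ both restrictions are needed. The two examples adapt the method of \cite{DKK2003} for building quasi-greedy bases, with a $c_0$-sum in place of the symmetric space used there.

Consider the Faber--Schauder basis of $C[0,1]$. The tent functions on the intervals $[2^{-i},2^{-i+1}]$, $i\in\NN$, belong to it and are disjointly supported. They span an isometric copy of $c_0$, and the coordinate projection onto it is bounded. So $C[0,1]$ is the direct sum of this copy and the closed span of the remaining Faber--Schauder functions, which we call $(\yy_j)_{j=1}^\infty$.

For $j\in\NN$ let $E_j=\ell_\infty^{d_j}$, $d_j\ge2$, be equipped with a normalized Schauder basis of constant at most $2$ and with a functional $\psi_j$ such that $1/2\le\Vert\psi_j\Vert\le1$. For $f=(f_j)_j\in(\bigoplus_jE_j)_{c_0}$ write $\psi_j(f)=\psi_j(f_j)$. Let $\WW$ be the space of those $f$ for which $\Psi f=\sum_j\psi_j(f)\,\yy_j$ converges, with the norm
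\[
\Vert f\Vert=\max\Big\{\sup_j\Vert f_j\Vert,\ \Vert\Psi f\Vert\Big\}.
\]

\begin{lemma}\label{lem:glue}
The bases of the spaces $E_j$, listed one after another, form a normalized Schauder basis of $\WW$. Moreover, there is an isomorphism from $\WW$ onto $C[0,1]$ of the form
\[
f\mapsto\Psi f+\sum_jT_jf_j,
\]
where, for each $\delta>0$, all but finitely many of the operators $T_j\colon E_j\to C[0,1]$ take values in the functions that vanish on $\{0\}\cup[\delta,1]$.
\end{lemma}

\begin{proof}
A partial sum of $f$ that ends in the $J$th block differs from $f$ by at most
\[
3\sup_{j\ge J}\Vert f_j\Vert+\Big\Vert\sum_{j>J}\psi_j(f)\,\yy_j\Big\Vert,
\]
which tends to zero. This proves the first claim.

Split the above tent functions into consecutive groups of sizes $d_j-1$, and let $Z_j$ be the span of the $j$th group. It is isometric to a coordinate hyperplane of $E_j$. Any two closed hyperplanes of a Banach space are isomorphic with an absolute constant, so there are isomorphisms $V_j\colon\ker\psi_j\to Z_j$ with $\Vert V_j\Vert$ and $\Vert V_j^{-1}\Vert$ uniformly bounded. Pick $w_j\in E_j$ with $\psi_j(w_j)=1$ and $\Vert w_j\Vert\le2$, and put $T_jx=V_j(x-\psi_j(x)w_j)$. The maps $(\psi_j,T_j)$ are isomorphisms from $E_j$ onto $\FF\oplus Z_j$ with uniform constants. The second claim follows from the decomposition of $C[0,1]$ described above.
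\end{proof}

We denote this basis of $\WW$ by $(\xx_n)_{n=1}^\infty$. The \emph{leftmost} $\btau$-branch of a vector is the one that picks at each step the smallest index allowed by \eqref{eq:branch}.

\begin{theorem}\label{thm:sequence}
For a non-increasing sequence $\btau=(\tau_k)_{k=1}^\infty$ in $(0,1]$ the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\lim_k\tau_k=0$.
\item $C[0,1]$ has a semi-normalized Schauder basis for which the leftmost $\btau$-branch of every function converges.
\item $C[0,1]$ has a basis for which every function has a bounded $\btau$-branch.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). If $\tau=\lim_k\tau_k>0$, every $\btau$-branch is a $\tau$-branch. So (iii) implies (i) by Corollary~\ref{cor:main}.

Assume (i). Choose $d_j\ge2$ so that $\tau_{d_j}\le1/j$ and $d_j\ge2^js_{j-1}$, where $s_j=d_1+\dots+d_j$ and $s_0=0$. Give $E_j$ its canonical basis, and let $\psi_j$ be the average of the coordinates. By Lemma~\ref{lem:glue} it suffices to work in $\WW$.

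Let $(n_k)$ be the leftmost branch of $f\in\WW$. We first check that $M_k\to0$. Otherwise, some index $n$ that is never chosen would attain the maximum $M_k$ for all large $k$. Then $n_k<n$ for all large $k$, which is absurd.

Given $m>2s_1$, let $J$ be the integer with $2s_J<m\le2s_{J+1}$. Among the more than $s_J$ steps $k\in(s_J,m]$ there is one with $n_k>s_J$. At that step, every coefficient in the first $J$ blocks that has not yet been chosen has modulus less than $\tau_kM_k\le M_{s_J}/J$. Hence
\[
\sum_{j=1}^J|\psi_j(f-G_m)|\le M_{s_J}.
\]
All the coordinates of $f-G_m$, and so also $\psi_{J+1}(f-G_m)$, have modulus at most $M_{m+1}$. For $j\ge J+2$ we have $|\psi_j(G_m)|\le m\Vert f\Vert/d_j\le2^{1-j}\Vert f\Vert$. Altogether,
\[
\Vert f-G_m\Vert\le M_{s_J}+M_{m+1}+2^{-J}\Vert f\Vert+\Big\Vert\sum_{j\ge J+2}\psi_j(f)\,\yy_j\Big\Vert.
\]
The right-hand side tends to zero as $m\to\infty$.
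\end{proof}

The study of the greedy algorithm in topologies weaker than the norm topology was proposed in \cite[Problem 12.3]{AABW2021}. Our last result shows that, for a suitable basis of $C[0,1]$, the divergence in Corollary~\ref{cor:main} is not seen at any single point.

\begin{theorem}\label{thm:pointwise}
There is a normalized Schauder basis of $C[0,1]$ such that, for every $f\in C[0,1]$ and every $0<\tau\le1$, the approximants of every $\tau$-branch of $f$ converge to $f$ at every point of $[0,1]$, and uniformly on $[\delta,1]$ for each $\delta>0$.
\end{theorem}

\begin{proof}
Normalizing a semi-normalized basis only changes the weakness parameter of a branch by a constant factor. So it is enough to construct a semi-normalized one.

Realize $E_j$ as the space of functions on $\{-1,1\}^{4^j}$ with the supremum norm. Let $r_1,\dots,r_{4^j}$ be the coordinate functions, and let $\EE_i$ be the conditional expectation given $r_1,\dots,r_i$ for the uniform measure. The basis of $E_j$ starts with the constant $1$. It continues, for $i=1,\dots,4^j$, with the functions $r_ih$, where $h$ runs through the sup-normalized Haar basis of the functions of $r_1,\dots,r_{i-1}$, beginning with $h=1$. This system is orthogonal. Apart from the mean, the partial sums of $x\in E_j$ have the form
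\[
\EE_{i-1}x+r_i\,\Pi\big(\EE_{i-1}(r_ix)\big),
\]
where $\Pi$ is a Haar partial sum operator. So the basis constant is at most $2$. Each $r_i$ is a basis vector, with coefficient $\EE(r_ix)$, and
\begin{equation}\label{eq:Bessel}
\sum_i|\EE(r_ix)|^2\le\Vert x\Vert^2.
\end{equation}
Put $\psi_j(x)=2^{-j}\sum_i\EE(r_ix)$. By Khintchine's inequality, $\Vert\psi_j\Vert=2^{-j}\EE|\sum_ir_i|$ lies in $[1/2,1]$. Thus Lemma~\ref{lem:glue} applies.

Fix $f\in\WW$ and a $\tau$-branch of $f$, and put $\epsilon_j=\Vert f_j\Vert$, so that $\epsilon_j\to0$. Given $m$, let $t=M_{m+1}$. The coefficients of $f-G_m$ have modulus at most $t$, and the nonzero coefficients of $G_m$ have modulus at least $\tau t$. In particular $t\to0$ as $m\to\infty$. If $t=0$, then $G_m=f$. Otherwise let $J$ be the integer with $2^{-J-1}<t\le2^{-J}$, which is positive for large $m$. By \eqref{eq:Bessel},
\begin{align*}
|\psi_j(f-G_m)|&\le\min\{\epsilon_j,2^jt\}\le\min\{\epsilon_j,2^{j-J}\},&&j\le J,\\
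|\psi_j(G_m)|&\le\frac{2^{-j}\epsilon_j^2}{\tau t}\le\frac{2^{J+1-j}\epsilon_j^2}{\tau},&&j>J.
\end{align*}
Therefore
\[
\Vert\Psi(f-G_m)\Vert\le\sum_{i=0}^{J-1}\min\{\epsilon_{J-i},2^{-i}\}
+\frac2\tau\sup_{j>J}\epsilon_j^2+\Big\Vert\sum_{j>J}\psi_j(f)\,\yy_j\Big\Vert.
\]
The three terms tend to zero as $m\to\infty$, the first one by dominated convergence. Moreover, for each fixed $j$ the $j$th component of $f-G_m$ tends to zero in the finite-dimensional space $E_j$. By Lemma~\ref{lem:glue}, the image of $f-G_m$ in $C[0,1]$ tends to zero uniformly on $\{0\}\cup[\delta,1]$ for every $\delta>0$.
\end{proof}

\end{document}
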